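\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
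\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\title[Decay rates for anharmonic chains]{Worst-case decay rates for anharmonic oscillator chains in and out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider chains of $N$ pinned oscillators with Langevin heat baths at both ends. The potentials are uniformly convex with bounded second and third derivatives, and the anharmonicity need not be small. We determine how slowly such a chain can converge to its steady state. If the two temperatures agree, the worst decay rate is $\exp(-N^{1+o(1)})$. If they differ, it is $\exp(-\exp(N^{1+o(1)}))$. The lower bounds on the rate hold for any fixed bounds on the potentials, and the upper bounds hold once these are wide enough.

The lower bounds follow from a Fisher information estimate with constant $N^{O(N)}$. The doubly exponential upper bound is realised by a chain with a single, exponentially weak anharmonicity, which works as a bistable heat engine. The Poincar\'e and logarithmic Sobolev constants of its steady state are at least doubly exponential in $N$.
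\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We study the speed at which a boundary driven chain of oscillators approaches its steady state, as a function of its length $N\ge2$. The state is $x=(q,p)\in\R^{2N}$, and the Hamiltonian is
\begin{equation}\label{H}
 H(q,p)=\sum_{i=1}^N\Big(\frac{p_i^2}2+U_i(q_i)\Big)+\sum_{i=1}^{N-1}V_i(q_{i+1}-q_i).
\end{equation}
The ends are coupled, with friction $\gamma>0$, to heat baths at temperatures $T_L,T_R>0$:
\begin{equation}\label{SDE}
 dq=p\,dt,\qquad dp=-(\nabla_qH+\gamma\Pi p)\,dt+\sqrt{2\gamma T_L}\,e_1\,dB^L+\sqrt{2\gamma T_R}\,e_N\,dB^R .
\end{equation}
Here $\Pi=\operatorname{diag}(1,0,\dots,0,1)$, and $B^L,B^R$ are independent Brownian motions. This is a basic model of heat conduction \cite{BLR}. We write $X_t$ for the solution, $P_t$ for its transition kernel, $b$ for its drift, and
\[
 L=b\cdot\nabla+\gamma T_L\partial_{p_1}^2+\gamma T_R\partial_{p_N}^2,\qquad
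 \Gamma(f)=\gamma T_L(\partial_{p_1}f)^2+\gamma T_R(\partial_{p_N}f)^2 .
\]

We say that the chain satisfies \emph{condition $(C_K)$}, with $K\ge1$, if each of the potentials $F=U_i,V_i$ is smooth and
\begin{itemize}
 \item $F(0)=F'(0)=0$,
 \item $K^{-1}\le F''\le K$ and $|F'''|\le K$ on $\R$.
\end{itemize}
Such a chain has a unique invariant probability measure $\mu$ (see Theorem \ref{thm:general}). For $T_L=T_R$ it is the Gibbs measure. Otherwise it is in general not explicit. With $\|\sigma\|_{\TV}:=\sup_E|\sigma(E)|$, we measure the speed of convergence as follows.

\begin{Definition}
The \emph{decay rate} of the chain is
\[
 \rho:=\sup\Big\{\lambda\ge0\ \Big|\ \sup_{t\ge0}e^{\lambda t}\|P_t(x,\cdot)-\mu\|_{\TV}<\infty\ \text{ for all }x\in\R^{2N}\Big\}.
\]
For fixed $K,\gamma,T_L,T_R$, we denote by $\rho_N$ the infimum of $\rho$ over all chains of length $N$ that satisfy $(C_K)$.
\end{Definition}

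For fixed $N$, ergodicity and exponential convergence are known for large classes of potentials; see \cite{EPR,RT,CEHR} and the recent coupling approach in \cite{PR}. If the pinning grows much faster than the interaction, the spectral gap can vanish \cite{HM09}. Condition $(C_K)$ excludes this situation.

The question of the dependence on $N$ goes back to Villani \cite[\S9.2]{Vi}, who considered strictly convex interactions and bounded Hessians. His commutator method gives bounds that are far from optimal in $N$ (cf.\ \cite[\S1.2]{BM}). For $T_L\ne T_R$ it also needs information on $\mu$, such as a Poincar\'e inequality. The harmonic case was solved by Becker and Menegaki \cite{BM}. The gap is of order $N^{-3}$ for the homogeneous chain, it is exponentially small in the presence of a strong impurity or of disorder, and it is never smaller than $e^{-CN}$. They list the case of nonlinear chains as an open problem.

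To our knowledge, the bounds available for nonlinear chains are perturbative. Menegaki \cite{Me} obtained the rate $N^{-3}$ for perturbations of the homogeneous harmonic chain that vanish like a power of $N$. Lu \cite{Lu} proved entropy decay at this rate for perturbations whose second and third derivatives are at most $cN^{-3}$. Under a smallness condition he also proved a logarithmic Sobolev inequality for $\mu$ with a constant independent of $N$. In the results of \cite{BM,Me,Lu}, a temperature difference has no effect on the order in $N$.

We show that it has a large effect in the full class. For $K\ge K_0(\gamma,T_L,T_R)$ and large $N$,
\begin{equation}\label{main}
\begin{aligned}
 N^{-CN}&\le\rho_N\le e^{-cN} &&\text{if }T_L=T_R,\\
 \exp(-N^{CN})&\le\rho_N\le\exp(-e^{cN}) &&\text{if }T_L\ne T_R .
\end{aligned}
\end{equation}
So $\log(1/\rho_N)=N^{1+o(1)}$ in equilibrium, and $\log\log(1/\rho_N)=N^{1+o(1)}$ out of equilibrium. A factor $\log N$ remains between the exponents on the two sides. Our slow chains have potentials that depend on the site and on $N$. For translation invariant chains we obtain the lower bounds only.

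The entropy dissipation of \eqref{SDE} controls only two of the $2N$ partial derivatives. One way around such a degeneracy is to estimate a non-degenerate Fisher information by means of a matrix adapted to the drift, and then to apply a convex Sobolev inequality. This is done in \cite{Vi} and, with sharp rates for linear drifts, in \cite{AE}. Our matrix is the controllability Gramian along each trajectory. We bound it from below by counting zeros, which costs only a power of $N$ per oscillator.

For the upper bound we place a localised mode between a hot half-chain of high frequency and a cold half-chain of lower frequency. A nonlinearity at the junction converts waves of the first kind into waves of the second kind and gives the surplus energy to the localised mode. This is the principle of the maser heat engine \cite{SS}; see \cite{MFG} for a mechanical version. Our nonlinearity acts only at exponentially large amplitudes. The engine is then either off or running, and switching takes a doubly exponential time.

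Our contributions are:
\begin{enumerate}
 \item lower bounds on the decay rate that are explicit in $N$ and need no smallness of the anharmonicity or of $T_L-T_R$;
 \item a proof that these bounds are optimal up to the factor $\log N$, including a doubly exponential slowdown for every pair of distinct temperatures;
 \item the failure, under $(C_K)$, of any dimension-free or even exponential bound on the Poincar\'e constant of the non-equilibrium steady state.
\end{enumerate}

Section \ref{sec:reg} contains the Fisher information estimate. The lower bounds in \eqref{main} are Theorems \ref{thm:general} and \ref{thm:equal} in Section \ref{sec:rates}. In Section \ref{sec:linear} we analyse the harmonic part of our example. The upper bounds are Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. One spectral lemma is proved in the appendix.

\section{Observability and regularisation}\label{sec:reg}

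In \S\ref{sec:reg}, \S\ref{sec:rates} and the appendix we assume $(C_K)$, and the constants $c,C>0$ depend only on $K,\gamma,T_L,T_R$. We have
\[
 c|x|^2\le H(x)\le C|x|^2,\qquad |b(x)|\ge c|x|,\qquad \|Db\|\le\ell:=1+5K+\gamma .
\]
We set $t_0:=1/(4\ell)$ and $P:=P_{t_0}$. The aim of this section is the following estimate.

\begin{Theorem}\label{thm:reg}
There is $\Lambda\in[1,N^{CN}]$ such that, for all $f\in C^1_b(\R^{2N})$ with $\inf f>0$,
\begin{equation}\label{revLSI}
 \frac{|\nabla Pf|^2}{Pf}\le\Lambda\big(P(f\log f)-Pf\log Pf\big).
\end{equation}
\end{Theorem}

The dependence on $N$ comes from a lemma on linear systems. Its proof combines a matrix form of P\'olya's factorisation of disconjugate equations \cite{Po} with a sublevel set argument of van der Corput type. No modulus of continuity of the coefficients enters.

\begin{Lemma}\label{lem:obs}
Let $n\ge2$, and let $M:[0,t_0]\to\R^{n\times n}$ be continuous with $\|M\|\le\ell$, $|M_{j,j+1}|\ge1/\ell$, and $M_{jk}=0$ for $k>j+1$. Then every solution of $y'=My$ satisfies
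\[
 \int_0^{t_0}y_1^2\,dt\ge n^{-Cn}|y(0)|^2 .
\]
\end{Lemma}

\begin{proof}
\step{Step 1 (reduction to a chain of integrators):}
Let $Z'=MZ$, $Z(0)=\Id$. Then $\|Z-\Id\|\le e^{1/4}-1<1/3$. So each leading $j\times j$ block $Z_{[j]}$ is invertible, with $\|Z_{[j]}^{-1}-\Id\|\le1/2$. Hence $Z=\sL\sU$ with $C^1$ factors, where $\sL$ is lower triangular, $\sU$ is upper triangular with unit diagonal, and $\sL_{jj}=1/(Z_{[j]}^{-1})_{jj}\in[2/3,2]$. In the identity
\[
 \sU'\sU^{-1}=\sL^{-1}M\sL-\sL^{-1}\sL'
\]
the left side is strictly upper triangular, and the right side vanishes above the first superdiagonal. Thus $z(t):=\sU(t)y(0)$ solves
\[
 z_j'=a_jz_{j+1}\quad(j<n),\qquad z_n'=0,\qquad a_j:=M_{j,j+1}\sL_{j+1,j+1}/\sL_{jj}.
\]
Here $1/(3\ell)\le|a_j|\le3\ell$, $z(0)=y(0)$, and $y_1=\sL_{11}z_1$.

\step{Step 2 (counting zeros):}
By Rolle's theorem and downward induction, $z_j$ either vanishes identically or has at most $n-j$ zeros. So $[0,t_0]$ splits into at most $n$ intervals on which $z_j$ is monotone. Take any $\sigma>0$ with $\sigma^2>\frac2{t_0}\int_0^{t_0}z_1^2\,dt$, and put
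\[
 R:=96\ell^2n^2,\qquad E_j:=\{t\in[0,t_0]\,:\,|z_j(t)|\le\sigma R^{j-1}\}.
\]
Then $|E_1|\ge t_0/2$. Piecewise monotonicity gives $\int_{E_j}|z_j'|\,dt\le2n\sigma R^{j-1}$, while $|z_j'|\ge\sigma R^j/(3\ell)$ outside $E_{j+1}$. Therefore $|E_j\setminus E_{j+1}|\le6\ell n/R=t_0/(4n)$, and some $t_1$ belongs to all the sets $E_j$. By Gronwall's lemma,
\[
 |y(0)|\le e^{3/4}|z(t_1)|\le e^{3/4}\sqrt n\,R^{n}\sigma .
\]
Since $|z_1|\le\frac32|y_1|$, the claim follows.
\end{proof}

We now use Bismut's integration by parts formula. For degenerate diffusions, this route to gradient and Harnack inequalities was taken in \cite{GW,WZ}.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Fix $X_0=x$, and let
\[
 J_t:=\partial X_t/\partial x,\qquad k_s:=\sqrt{2\gamma T_L}\,J_s^{-1}(0,e_1),\qquad G:=\int_0^{t_0}k_sk_s^T\,ds .
\]
For $v\in\R^{2N}$, the vector $y=(J_t^{-1})^Tv$ solves $y'=-Db(X_t)^Ty$, that is,
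\[
 y_q'=\nabla_q^2H(X_t)\,y_p,\qquad y_p'=-y_q+\gamma\Pi y_p .
\]
With the coordinates ordered as $(p_1,q_1,p_2,q_2,\dots)$, this system satisfies the assumptions of Lemma \ref{lem:obs}. Since $v\cdot k_s=\sqrt{2\gamma T_L}\,y_{p_1}(s)$, we get $\|G^{-1}\|\le N^{CN}$ along every trajectory.

Let $D_s$ be the Malliavin derivative with respect to $B^L$. For $s\le t\le t_0$ we have $D_sX_t=J_tk_s$ and $\|J_t^{\pm1}\|\le C$. As $D^2b$ is bounded, differentiating $J'=Db(X)J$ gives $\|D_sJ_t^{\pm1}\|\le C$, and hence $\|D_sG\|\le C$. For a unit vector $v$, the random vector $F:=G^{-1}v$ therefore satisfies $|F|+|D_sF|\le N^{CN}$.

By construction, $\int_0^{t_0}D_sX_{t_0}\,(k_s\cdot F)\,ds=J_{t_0}v$. The duality formula and the product rule for the Skorokhod integral \cite[\S1.3.1]{Nu} give
\[
 v\cdot\nabla Pf(x)=\E[f(X_{t_0})\,\Xi],\qquad
 \Xi:=F\cdot\int_0^{t_0}k_s\,dB^L_s-\int_0^{t_0}k_s\cdot D_sF\,ds,\qquad \E\,\Xi=0 .
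\]
The process $k$ is adapted and bounded by $C$, so each component of its It\^o integral has sub-Gaussian norm at most $C$. Hence $\Xi$ is centred with sub-Gaussian norm at most $N^{CN}$. This gives $\E e^{s\Xi}\le e^{\Lambda s^2/4}$ for all $s\in\R$, with $\Lambda\le N^{CN}$. By the variational formula for the entropy,
\[
 s\,\E[f(X_{t_0})\Xi]\le\big(P(f\log f)-Pf\log Pf\big)(x)+\frac{\Lambda s^2}4Pf(x).
\]
Optimising over $s$ and $v$ yields \eqref{revLSI}.
\end{proof}

\begin{Corollary}\label{cor:harnack}
Let $x,y\in\R^{2N}$ and $\vartheta:=\Lambda|x-y|^2/2$. For $f\in L^2(P(y,\cdot))$,
\begin{equation}\label{harnack}
 |Pf(x)|^2\le e^{\vartheta}P|f|^2(y),\qquad |Pf(x)-Pf(y)|^2\le(e^\vartheta-1)P|f|^2(y).
\end{equation}
Moreover, $\|P(x,\cdot)-P(y,\cdot)\|_{\TV}\le1-\frac14e^{-\vartheta}$.
\end{Corollary}

\begin{proof}
Let $f$ be as in Theorem \ref{thm:reg}. For $s\in[0,1]$ put $g:=f^{1+s}$, and evaluate all functions at $x+s(y-x)$. Define $a\ge0$ by $a^2(1+s)^2Pg=P(g\log g)-Pg\log Pg$. By \eqref{revLSI},
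\[
 \frac d{ds}\,\frac{\log Pg}{1+s}=a^2+\frac{(y-x)\cdot\nabla Pg}{(1+s)Pg}\ge a^2-a\sqrt\Lambda\,|x-y|\ge-\frac\vartheta2 .
\]
Integration gives the first inequality for such $f$. By approximation, $P(x,\cdot)$ has a density with respect to $P(y,\cdot)$ whose squared $L^2$ norm is at most $e^\vartheta$. This implies both parts of \eqref{harnack}. Finally, for a Borel set $E$ with $a:=P(x,E)$, we get $P(x,E)-P(y,E)\le a-e^{-\vartheta}a^2\le1-\frac14e^{-\vartheta}$.
\end{proof}

\section{Steady state and explicit decay rates}\label{sec:rates}

In this section we prove the two lower bounds in \eqref{main}, for every $K\ge1$ and $N\ge2$. We begin with arbitrary temperatures.

\begin{Theorem}\label{thm:general}
Under $(C_K)$ there is a unique invariant probability measure $\mu$, and $\rho\ge\exp(-N^{CN})$.
\end{Theorem}

The proof uses that the energy is a Lyapunov function for $P$.

\begin{Lemma}\label{lem:lyap}
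There are $\kappa\in[N^{-CN},1]$ and $C_0>0$, the latter independent of $N$, such that $PH\le(1-\kappa)H+C_0$.
\end{Lemma}

\begin{proof}
Let $\bar X=(\bar q,\bar p)$ solve $\bar X'=b(\bar X)$, $\bar X_0=x$. Then $y:=b(\bar X)$ solves $y'=Db(\bar X)y$. Lemma \ref{lem:obs} applies with the ordering $(q_1,p_1,q_2,p_2,\dots)$, and the first component of $y$ is $\bar p_1$. Hence
\[
 \int_0^{t_0}\bar p_1^2\,dt\ge N^{-CN}|b(x)|^2\ge cN^{-CN}H(x).
\]
By Gronwall's lemma, $\E|X_t-\bar X_t|^2\le C$ for $t\le t_0$. It\^o's formula now gives
\[
 PH(x)=H(x)+\gamma(T_L+T_R)t_0-\gamma\,\E\!\int_0^{t_0}(p_1^2+p_N^2)\,dt\le H(x)+C-\frac\gamma2\int_0^{t_0}\bar p_1^2\,dt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We follow the proof of Harris' theorem in \cite{HM11}. Write $h:=H(x)+H(y)$. By Corollary \ref{cor:harnack} there is $\alpha\ge\exp(-N^{CN})$ such that $\|P(x,\cdot)-P(y,\cdot)\|_{\TV}\le1-\alpha$ whenever $h\le4C_0/\kappa$. Put $\beta:=\alpha/(2C_0)$ and $\mathsf d(x,y):=(2+\beta h)1_{x\ne y}$. Let $x\neq y$, and let $(X,X')$ be a maximal coupling of $P(x,\cdot)$ and $P(y,\cdot)$. By Lemma \ref{lem:lyap},
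\[
 \E\,\mathsf d(X,X')\le\mathsf d(x,y)-\beta\kappa h+
 \begin{cases}-\alpha,&h\le4C_0/\kappa,\\ +\alpha,&h>4C_0/\kappa.\end{cases}
\]
In the second case $\beta\kappa h\ge2\alpha$. So in both cases the right side is at most $(1-\frac14\min\{\alpha,\kappa\})\,\mathsf d(x,y)$.

Thus $P$ contracts, by this factor, the total variation distance with weight $1+\beta H$ on probability measures of finite energy. Its unique fixed point $\mu$ is invariant under every $P_t$, because $P_t$ commutes with $P$. Moreover $P^n(x,\cdot)\to\mu$ for every $x$, at the above geometric rate. This proves uniqueness. Since $\|P_t(x,\cdot)-\mu\|_{\TV}$ is non-increasing in $t$, it also proves the bound on $\rho$.
\end{proof}

A functional inequality for $\mu$ gives a better rate. Let $C_\mu\in(0,\infty]$ be the best constant in the Poincar\'e inequality $\Var_\mu f\le C_\mu\int|\nabla f|^2d\mu$.

\begin{Proposition}\label{prop:poincare}
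Under $(C_K)$ we have $\rho\ge c/(1+\Lambda C_\mu)$.
\end{Proposition}

\begin{proof}
We may assume $C_\mu<\infty$. Linearising \eqref{revLSI} at $f=1$ gives $|\nabla Pf|^2\le\Lambda(Pf^2-(Pf)^2)$. We integrate against the invariant measure $\mu$ and obtain
\[
 \Var_\mu Pf\le\Lambda C_\mu(\Var_\mu f-\Var_\mu Pf).
\]
So $P$ contracts variances by the factor $1-(1+\Lambda C_\mu)^{-1}$. Next, multiply the first inequality in \eqref{harnack} by $e^{-\vartheta}$ and integrate in $y$. This gives
\begin{equation}\label{L2density}
 |Pf(x)|\le C(x,N)\,\|f\|_{L^2(\mu)} .
\end{equation}
Applying \eqref{L2density} to $f=P^{n-1}1_E-\mu(E)$ proves the claim.
\end{proof}

\begin{Theorem}\label{thm:equal}
Assume $(C_K)$ and $T_L=T_R$. Then $\rho\ge N^{-CN}$. Moreover, for every initial law $\mu_0$ the relative entropy satisfies
\[
 \Ent(\mu_0P_t\,|\,\mu)\le2\exp(-N^{-CN}t)\,\Ent(\mu_0\,|\,\mu),\qquad t\ge0 .
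\]
\end{Theorem}

\begin{proof}
Here $\mu\propto e^{-H/T_L}$ and $\nabla^2H\ge K^{-1}\Id$. By the Bakry--\'Emery criterion \cite{BE}, $C_\mu\le KT_L$ and $\Ent_\mu g\le\frac12KT_L\int|\nabla g|^2g^{-1}d\mu$. The first claim now follows from Proposition \ref{prop:poincare}. Integrating \eqref{revLSI} gives
\[
 \Ent_\mu Pf\le C\Lambda(\Ent_\mu f-\Ent_\mu Pf),\quad\text{i.e.}\quad \Ent_\mu Pf\le\frac{C\Lambda}{1+C\Lambda}\Ent_\mu f .
\]
By approximation and lower semicontinuity, the last inequality holds for all densities $f$ of finite entropy. Densities evolve under the adjoint of $P_t$ in $L^2(\mu)$, which is $P_t$ conjugated by the $\mu$-preserving map $p\mapsto-p$. It remains to iterate and to use that the relative entropy is non-increasing.
\end{proof}

\noindent\textbf{Remark:} By \eqref{L2density}, $P(x,\cdot)$ has a density in $L^2(\mu)$, for all temperatures. Hence any exponential decay rate of the semigroup in $L^2(\mu)$ is at most $\rho$. By Pinsker's inequality, any decay rate in relative entropy is at most $2\rho$. So the upper bounds below also apply to these two rates.

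\section{Spectral analysis of a harmonic chain with two bands}\label{sec:linear}

In this section we construct the harmonic part of the slow chain. After reflecting the chain, we may assume $T_L\ge T_R$. Fix an integer $k_0\ge1$ and $d\in(0,\frac1{10}]$, and put
\[
 \omega_R:=k_0+\tfrac13,\qquad\omega_L:=k_0+\tfrac43,\qquad
 \cB_\alpha:=\{\omega\in\R:\ ||\omega|-\omega_\alpha|<d\}\quad(\alpha=L,R).
\]
If $T_L>T_R$, we choose $k_0$ and $d$ such that
\begin{equation}\label{engine}
 T_L(\omega_R-d)>T_R(\omega_L+d).
\end{equation}
Let $m:=\lfloor N/2\rfloor$, and let $\eta>0$ be small. Let $\sS$ be the tridiagonal matrix with off-diagonal entries $-\eta$ and
\[
 \sS_{ii}=\omega_L^2\quad(i<m),\qquad\sS_{mm}=1,\qquad\sS_{ii}=\omega_R^2\quad(i>m).
\]
The Hamiltonian $H_0:=\frac12|p|^2+\frac12q\cdot\sS q$ has the form \eqref{H}, with $V_i''=\eta$ and $|U_i''-\sS_{ii}|\le2\eta$.

\medskip
\noindent\textbf{Convention:} In \S\ref{sec:linear} and \S\ref{sec:sharp}, unless stated otherwise, $c$ and $C$ do \emph{not} depend on $\eta$ or $N$, and $N\ge N_0(\eta)$. We write $a\lesssim a'$ for $a\le e^{CN}a'$, and $a=\OO(a')$ for $|a|\lesssim a'$. In particular, fixed powers of $N$ and of $1/\eta$ are $\OO(1)$. We set
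\[
 \delta:=\eta^{N/3},\qquad A:=\delta^{-1/16},\qquad\eps:=A^{-6}.
\]
Only finitely many factors $e^{CN}$ occur below. We fix $\eta$ so small that each of them is at most $A^{1/10}$.
\medskip

By Weyl's inequalities, $\sS$ has one eigenvalue $\Omega^2$ within $2\eta$ of $1$, so $|\Omega-1|\le2\eta$. All other eigenvalues are within $2\eta$ of $\omega_L^2$ or $\omega_R^2$. For $\omega\in\R\setminus\cB_L$, let $\mathsf T$ be the restriction of either $\sS-\omega^2$ or $\sS-\omega^2-i\gamma\omega\Pi$ to the sites $1,\dots,m-1$. Its diagonal entries have modulus at least $c(1+\omega^2)$, so a Neumann series gives
\begin{equation}\label{neumann}
 |(\mathsf T^{-1})_{jk}|\le C(C\eta)^{|j-k|}(1+\omega^2)^{-1}.
\end{equation}
The same holds on the sites $m+1,\dots,N$ if $\omega\notin\cB_R$. Taking $\omega=\Omega$, we see that the unit eigenvector $u$ for $\Omega^2$, with a suitable sign, satisfies
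\begin{equation}\label{u}
 |u_j|\le(C\eta)^{|j-m|},\qquad u_m\ge\tfrac12,\qquad |u_1|+|u_N|\lesssim\delta .
\end{equation}

Let $f_L,f_R,f_0$ be the orthogonal projections of $e_1,e_N,e_m$ onto $u^\perp$. Sums over $\alpha$ or $\beta$ always run over $\{L,R\}$. For $Y=(q,p)\in u^\perp\times u^\perp$ we define
\[
 \sM Y:=\Big(p,\,-\sS q-\gamma\sum_\alpha(f_\alpha\cdot p)f_\alpha\Big),\qquad \xi(Y):=q_m .
\]
The response of $\xi$ to a kick in the direction $f_\alpha$, $\alpha\in\{L,R,0\}$, is
\[
 h_\alpha(t):=\xi\big(e^{t\sM}(0,f_\alpha)\big),\qquad \hat h_\alpha(\omega):=\int_0^\infty e^{i\omega t}h_\alpha(t)\,dt .
\]
The next lemma shows that site $m$ feels each bath essentially only at the frequencies of the corresponding half-chain.

\begin{Lemma}\label{lem:linear}
For $\omega\in\R$ and $\alpha\in\{L,R\}$:
\begin{itemize}
 \item[(i)] $\|e^{t\sM}\|\le C$ for $t\geq0$, and $\int_0^\infty\|e^{t\sM}\|\,dt\lesssim1$.
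 \item[(ii)] $|\hat h_\alpha(\omega)|\lesssim(1+\omega^2)^{-1}$. If $\omega\notin\cB_\alpha$, then $|\hat h_\alpha(\omega)|\lesssim\delta(1+\omega^2)^{-1}$.
 \item[(iii)] If $|\omega-\omega_\alpha|\le3\eta$, then $|\hat h_\alpha(\omega)|\gtrsim1$.
 \item[(iv)] $\operatorname{Im}\hat h_0(\omega)=\gamma\omega\sum_\beta|\hat h_\beta(\omega)|^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
We start with a propagation estimate. Let $||\omega|-\omega_L|\le3\eta$, $w\in\mathbb C^N$ and $g:=(\sS-\omega^2)w$. For $j<m$, row $j$ gives $|w_{j+1}|\le C|w_j|+|w_{j-1}|+|g_j|/\eta$, where $w_0:=0$. The entries $w_j$ with $j>m$ are then controlled by \eqref{neumann}, since $\omega\notin\cB_R$. Hence
\begin{equation}\label{propagate}
 |w|\lesssim|w_1|+\sum_{j\ne m}|g_j| .
\end{equation}
For $||\omega|-\omega_R|\le3\eta$ the same holds with $w_N$ in place of $w_1$.

(i): Let $w$ lie in the complexification of $u^\perp$, and let $f:=(\sS-\omega^2-i\gamma\omega\sum_\alpha f_\alpha f_\alpha^T)w$. The imaginary part of $\bar w\cdot f$ gives $\gamma|\omega|(|w_1|^2+|w_N|^2)\le|f||w|$. Therefore
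\[
 |(\sS-\omega^2)w|\le|f|+C(|\omega||f||w|)^{1/2}.
\]
If $|\omega|$ is within $3\eta$ of $\omega_L$ or $\omega_R$, we use \eqref{propagate}. Otherwise $\omega^2$ has distance at least $c\eta(1+\omega^2)$ from the spectrum of $\sS$ on $u^\perp$. In both cases $(1+\omega^2)|w|\lesssim|f|+(|\omega||f||w|)^{1/2}$. Thus, on $u^\perp$,
\begin{equation}\label{G}
 \sG(\omega):=\Big(\sS-\omega^2-i\gamma\omega\sum_\alpha f_\alpha f_\alpha^T\Big)^{-1}\quad\text{exists, and}\quad\|\sG(\omega)\|\lesssim(1+\omega^2)^{-1}.
\end{equation}
So $\sM$ has no imaginary eigenvalue, and $\|(i\omega-\sM)^{-1}\|\lesssim(1+|\omega|)^{-1}$.

The flow $e^{t\sM}$ does not increase $H_0$, which is comparable to $|Y|^2$. Hence $\|e^{t\sM}\|\le C$, and $\sM$ is stable. Plancherel's theorem gives $\int_0^\infty H_0(e^{t\sM}Y)\,dt\le t_1H_0(Y)$ with $t_1\lesssim1$. By monotonicity, $H_0(e^{4t_1\sM}Y)\le\frac14H_0(Y)$, and (i) follows.

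(ii), (iv): We have $\hat h_\alpha=f_0\cdot\sG f_\alpha$, and $\sG$ is complex symmetric. With $w:=\sG(\omega)f_0$, this gives $(\hat h_L,\hat h_0,\hat h_R)=(w_1,w_m,w_N)$. The imaginary part of $\bar w\cdot f_0$ yields (iv), and \eqref{G} yields the first bound in (ii). In $\mathbb C^N$, the equation for $w$ reads
\[
 (\sS-\omega^2-i\gamma\omega\Pi)w=e_m-\sigma u,\qquad\sigma:=u_m+i\gamma\omega(u_1w_1+u_Nw_N)=\OO(1).
\]
For $\omega\notin\cB_L$, we restrict it to the sites $j<m$ and use \eqref{neumann} and \eqref{u}:
\[
 (1+\omega^2)|w_1|\le C\sum_{j<m}(C\eta)^{j-1}|\sigma u_j|+C(C\eta)^{m-1}|w_m|\lesssim\delta .
\]
The case $\alpha=R$ is the same.

(iii): Let $|\omega-\omega_L|\le3\eta$ and $\tilde w:=w+\sigma u/(\Omega^2-\omega^2)$. Then $(\sS-\omega^2)\tilde w=e_m+i\gamma\omega\Pi w$. Row $m$ gives $|\tilde w|\ge c$. On the other hand, \eqref{propagate}, \eqref{u} and (ii) give
\[
 |\tilde w|\lesssim|\tilde w_1|+|w_1|+|w_N|\lesssim|w_1|+\delta .
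\]
So $|w_1|\gtrsim1$. Again, the case $\alpha=R$ is the same.
\end{proof}

\section{Sharpness of the decay rates}\label{sec:sharp}

In this section we prove the upper bounds in \eqref{main}. Fix $\varphi\in C_c^\infty((1,\infty))$ with $\varphi''\ge0$ on $(1,4]$ and $\varphi''>0$ on $[\frac32,4]$, and extend it by zero. Put
\begin{equation}\label{slowchain}
 H:=H_0+\Phi(q_m),\qquad\Phi(s):=\eps A^2\varphi(s/A).
\end{equation}
Since $|\Phi''|+|\Phi'''|\le C\eps$, both $H_0$ and $H$ satisfy $(C_K)$ for $K\geq K_0:=\max\{1/\eta,2\omega_L^2\}$.

\begin{Theorem}\label{thm:sharp}
For all large $N$ the following holds.
\begin{itemize}
 \item[(i)] The chain $H_0$ has $\rho\le e^{-cN}$.
 \item[(ii)] If $T_L>T_R$, the chain \eqref{slowchain} has $\rho\le\exp(-e^{cN})$.
\end{itemize}
\end{Theorem}

Part (i) is the impurity effect found in \cite{BM}; we include the short proof for our chain. Part (ii) rests on three lemmas. Lemma \ref{lem:gain} shows that the localised mode gains energy, Lemma \ref{lem:bistable} deduces bistability, and Lemma \ref{lem:det} turns bistability into a bound on $\rho$.

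We first decompose the generator of \eqref{slowchain}. Let $q_*:=u\cdot q$ and $p_*:=u\cdot p$, and let $Y$ be the projection of $x$ onto $u^\perp\times u^\perp$. We define an amplitude $r\ge0$, an angle $\theta$ and an action $I$ by
\[
 u_mq_*=Ar\cos\theta,\qquad u_mp_*=-\Omega Ar\sin\theta,\qquad
 I=\frac{p_*^2+\Omega^2q_*^2}{2\Omega}=\frac{\Omega A^2r^2}{2u_m^2}.
\]
Then $q_m=Ar\cos\theta+\xi(Y)$. We regard $\Phi=\Phi(q_m)$ and $\Phi'=\Phi'(q_m)$ as functions on phase space. Let $\partial_\alpha$ be the derivative in $Y$ in the direction $(0,f_\alpha)$. Then $L=L_0+L_1+L_2$, where
\begin{align*}
 L_0&=\Omega\partial_\theta+\sM Y\cdot\nabla_Y+\gamma\sum_\alpha T_\alpha\partial_\alpha^2,\\
 L_1&=-\Phi'\partial_{p_m}=(\partial_I\Phi)\partial_\theta-(\partial_\theta\Phi)\partial_I-\Phi'\partial_0 .
\end{align*}
The operator $L_2$ collects the bath terms that contain $u_1$ or $u_N$. They come from $p_1=u_1p_*+f_L\cdot p$ and $\partial_{p_1}=u_1\partial_{p_*}+\partial_L$, and from the analogous formulas at site $N$. In Cartesian coordinates, its first order coefficients are $\OO(\delta|x|)$ and its second order coefficients are $\OO(\delta)$.

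Under $L_0$, the variable $Y$ is a stable Ornstein--Uhlenbeck process. Its stationary law $\nu$ is a centred Gaussian with covariance $\OO(1)$. By Lemma \ref{lem:linear} (i), the quadratic form $\cQ(Y):=\int_0^\infty|e^{t\sM}Y|^2dt$ satisfies
\begin{equation}\label{Q}
 \sM Y\cdot\nabla\cQ=-|Y|^2,\qquad c|Y|^2\le\cQ(Y)\lesssim|Y|^2 .
\end{equation}
The running state of the engine is the region
\[
 \cD:=\{r\ge2,\ \cQ(Y)\le Ar^2\}.
\]

\begin{Lemma}\label{lem:gain}
Let $T_L>T_R$. There is a smooth function $W$ on $\{r>1\}$ such that $|W-I|\le1$ on $\cD$ and
\[
 LW\gtrsim\eps^2,\qquad\Gamma(W)\lesssim\eps^2A\qquad\text{on }\cD\cap\{r\le4\}.
\]
\end{Lemma}

\begin{proof}
We correct $I$ to second order in $\eps$ by the perturbed test function method; see \cite{PSV}, and \cite{HM09} for its use in oscillator chains.

\step{Step 1 (correctors):}
For a smooth function $g(r,\theta,Y)$, let $\bar g:=\int g\,d\nu(Y)$, and let $\av g$ be the average of $\bar g$ over $\theta$. We set
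\[
 \cK g:=-\int_0^\infty e^{tL_0}(g-\bar g)\,dt+\Omega^{-1}\partial_\theta^{-1}(\bar g-\av g),
\]
where $\partial_\theta^{-1}$ is the primitive with mean zero. Then $L_0\cK g=g-\av g$.

We write $g\in\cS(a,j)$ if $g$ and each of its derivatives in $(r,\theta,Y)$ are $\OO(a(1+|Y|)^j)$ for $1\le r\le5$. The constant may depend on the order of the derivative, and only finitely many orders are needed. The operator $L_1$ maps $\cS(a,j)$ to $\cS(\eps Aa,j)$. The operator $\cK$ maps $\cS(a,j)$ to $\cS(a,j+1)$. Indeed,
\[
 e^{tL_0}g(r,\theta,Y)=\E\,g(r,\theta+\Omega t,e^{t\sM}Y+Y^0_t),
\]
where $Y^0$ is the Ornstein--Uhlenbeck process started at $0$. Each derivative in $Y$ produces a factor $e^{t\sM}$. If there is none, we get this factor by comparing with the stationary process driven by the same noise. Now Lemma \ref{lem:linear} (i) applies.

We define
\[
 W_1:=\cK\partial_\theta\Phi\in\cS(\eps A^2,1),\qquad W_2:=-\cK L_1W_1\in\cS(\eps^2A^3,2),
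\]
and $W:=I+\varsigma(r)(W_1+W_2)$. Here $\varsigma$ is a smooth cutoff that equals $1$ for $r\le4$ and $0$ for $r\ge5$. On $\cD\cap\{r\le5\}$ we have $|Y|^2\le CA$, and so $|W-I|\le1$ on $\cD$. Since $L_0I=0$ and $L_1I=-\partial_\theta\Phi=-L_0W_1$, we find on $\cD\cap\{r\le4\}$
\begin{equation}\label{LW}
 LW-\av{L_1W_1}=L_1W_2+L_2W=\OO(\eps^3A^5+\delta A^2)=\OO(\eps^2/A).
\end{equation}

\step{Step 2 (noise):}
For $\alpha\in\{L,R,0\}$, the definition of $\cK$ gives
\begin{equation}\label{dW1}
 \partial_\alpha W_1=-\int_0^\infty h_\alpha(t)\,\partial_\theta e^{tL_0}\Phi'\,dt\ \in\cS(\eps A,0).
\end{equation}
We write $\Phi'=\eps(A\psi+\tilde\psi)$, where $\psi(r,\theta):=\int\varphi'(r\cos\theta+\xi/A)\,d\nu$. Then $\tilde\psi$ has $\nu$-mean zero. With $\zeta:=\varphi''(r\cos\theta)$, Taylor's formula gives
\begin{equation}\label{taylor}
 \tilde\psi=\OO(1+|Y|),\qquad\tilde\psi-\zeta\xi=\OO\big((1+|Y|^2)/A\big),
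\end{equation}
and the same bounds hold for the $\theta$-derivatives. Let $\psi_k(r)$ and $\zeta_k(r)$ be the Fourier coefficients of $\psi$ and $\zeta$ in $\theta$. They are real, even in $k$, and bounded by $C(1+|k|)^{-3}$. The contribution of $\psi$ to \eqref{dW1} is
\[
 -\eps A\sum_{k\in\Z}ik\,\psi_ke^{ik\theta}\,\hat h_\alpha(k\Omega).
\]
The numbers $\omega_L$ and $\omega_R$ have distance $\frac13$ from $\Z$, and $|\Omega-1|\le2\eta$. Hence
\begin{equation}\label{nonres}
 k\Omega\notin\cB_L\cup\cB_R\qquad\text{for all }k\in\Z .
\end{equation}
For $\alpha=L,R$, the contribution of $\psi$ is therefore $\OO(\eps A\delta)$, by Lemma \ref{lem:linear} (ii). Together with \eqref{taylor} this gives
\begin{equation}\label{dW1small}
 \partial_\alpha W_1=\OO\big(\eps(1+|Y|)\big),\qquad\alpha=L,R.
\end{equation}
On $\cD\cap\{r\le4\}$ we conclude that
\[
 \partial_{p_1}W=u_1\partial_{p_*}W+\partial_LW_1+\partial_LW_2=\OO(\delta A+\eps A^{1/2}+\eps^2A^4)=\OO(\eps A^{1/2}).
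\]
The same holds for $\partial_{p_N}W$. This proves the bound on $\Gamma(W)$.

\step{Step 3 (mean drift):}
We integrate by parts in $\theta$, insert $\partial_\theta\Phi=L_0W_1$, and use that $d\theta\otimes\nu$ is invariant for $L_0$:
\[
 \av{\partial_I\Phi\,\partial_\theta W_1-\partial_\theta\Phi\,\partial_IW_1}=-\partial_I\av{W_1L_0W_1}=\gamma\sum_\alpha T_\alpha\,\partial_I\av{(\partial_\alpha W_1)^2}.
\]
Since $\partial_I=u_m^2(\Omega A^2r)^{-1}\partial_r$, this is $\OO(\eps^2/A)$ by \eqref{dW1} and \eqref{dW1small}. The remaining part of $\av{L_1W_1}$ is
\[
 -\av{\Phi'\partial_0W_1}=\int_0^\infty h_0(t)\av{\Phi'\,\partial_\theta e^{tL_0}\Phi'}\,dt .
\]
The mixed terms between $\psi$ and $\tilde\psi$ vanish, because $e^{tL_0}\tilde\psi$ has $\nu$-mean zero for $t\ge0$. The term that is quadratic in $\psi$ equals
\[
 -\eps^2A^2\sum_{k\in\Z}k\psi_k^2\operatorname{Im}\hat h_0(k\Omega)=\OO(\eps^2A^2\delta^2),
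\]
by Lemma \ref{lem:linear} (ii), (iv) and \eqref{nonres}. In the term that is quadratic in $\tilde\psi$ we use \eqref{taylor}. We obtain
\begin{equation}\label{mean}
 \av{L_1W_1}=\eps^2\big(\mathfrak g(r)+\OO(1/A)\big),\qquad
 \mathfrak g(r):=\sum_{k\in\Z}ik\zeta_k^2\int_0^\infty h_0(t)\Sigma(t)e^{ik\Omega t}\,dt ,
\end{equation}
where $\Sigma(t):=\int\xi\,e^{tL_0}\xi\,d\nu$.

The stationary process is $\xi_t=\sum_\alpha\sqrt{2\gamma T_\alpha}\int_{-\infty}^th_\alpha(t-s)\,dB^\alpha_s$. With $s_\alpha:=|\hat h_\alpha|^2$, its covariance is therefore
\[
 \Sigma(t)=\frac\gamma\pi\sum_\alpha T_\alpha\int_\R s_\alpha(\omega)e^{i\omega t}\,d\omega .
\]
As $\mathfrak g$ is real, Lemma \ref{lem:linear} (iv) yields
\[
 \mathfrak g=-\frac{\gamma^2}\pi\sum_{k\in\Z}k\zeta_k^2\sum_{\alpha,\beta}T_\alpha\int_\R s_\alpha(\omega)\,(\omega+k\Omega)\,s_\beta(\omega+k\Omega)\,d\omega .
\]
In the terms with negative $k$ we shift $\omega$ and exchange $\alpha$ and $\beta$. The result is
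\begin{equation}\label{gain}
 \mathfrak g=\frac{\gamma^2}\pi\sum_{k\ge1}k\zeta_k^2\sum_{\alpha,\beta}\int_\R s_\alpha(\omega)s_\beta(\omega+k\Omega)\big[T_\beta\,\omega-T_\alpha(\omega+k\Omega)\big]\,d\omega .
\end{equation}

\step{Step 4 (sign of the drift):}
By Lemma \ref{lem:linear} (ii), the part of \eqref{gain} where $\omega\notin\cB_\alpha$ or $\omega+k\Omega\notin\cB_\beta$ is $\OO(\delta^2)$. In the remaining part, $k\Omega$ lies within $2d$ of a difference of two of the numbers $\pm\omega_L,\pm\omega_R$. Apart from $0$ and $\pm1$, these differences have distance $\frac13$ from $\Z$. Hence $k=1$, and one of two cases occurs:
\begin{itemize}
 \item $(\alpha,\beta)=(R,L)$, with $\omega$ near $\omega_R$ and $\omega+\Omega$ near $\omega_L$;
 \item $(\alpha,\beta)=(L,R)$, with $\omega$ near $-\omega_L$ and $\omega+\Omega$ near $-\omega_R$.
\end{itemize}
In both cases the bracket in \eqref{gain} is at least $T_L(\omega_R-d)-T_R(\omega_L+d)$, which is positive by \eqref{engine}.

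For $|\omega-\omega_R|\le\eta$, Lemma \ref{lem:linear} (iii) gives $s_R(\omega)s_L(\omega+\Omega)\gtrsim1$. For $2\le r\le4$, the choice of $\varphi$ gives
\[
 \zeta_1(r)=\frac1{2\pi}\int_0^{2\pi}\varphi''(r\cos\theta)\cos\theta\,d\theta\ge c .
\]
So $\mathfrak g\gtrsim1$ on $[2,4]$. Now \eqref{LW} and \eqref{mean} yield $LW\gtrsim\eps^2$.
\end{proof}

\noindent\textbf{Remark:} For $T_L=T_R$ the bracket in \eqref{gain} equals $-T_Lk\Omega$, so $\mathfrak g\le0$. This agrees with the second law of thermodynamics.

\begin{Lemma}\label{lem:bistable}
Let $T_L>T_R$, let $x_0$ be a point with $r=5$ and $Y=0$, and let $t_*:=\exp(\frac12A^{1/2})$. Then $P_t(x_0,\cD)\ge\frac34$ and $P_t(0,\cD)\le\frac14$ for all $t\le t_*$.
\end{Lemma}

\begin{proof}
\step{Step 1 (start at $x_0$):}
Let $I_3$ be the value of $I$ at $r=3$, and put
\[
 F_1:=A^{-3/2}(I_3-W),\qquad F_2:=A^{-1/2}\big(\cQ(Y)-\tfrac12Ar^2\big).
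\]
Both functions are negative at $x_0$. On $\partial\cD$ either $r=2$ or $\cQ=Ar^2$, and hence $\max\{F_1,F_2\}\ge2A^{1/2}$ there.

On $\cD\cap\{F_1\ge0\}$ we have $r\le4$. There, Lemma \ref{lem:gain} gives $-LF_1\gtrsim\eps^2A^{-3/2}$ and $\Gamma(F_1)\lesssim\eps^2A^{-2}$.

On $\cD\cap\{F_2\ge0\}$ we have $Ar^2\lesssim|Y|^2\le CAr^2$ and $|x|\le CAr$. The quadratic form $\cQ-\frac12Ar^2$ has gradient $\OO(A^{1/2}r)$ on this set, and its Hessian is $\OO(1)$. By \eqref{Q},
\[
 L(\cQ-\tfrac12Ar^2)=-|Y|^2+\OO(1+\eps A^{3/2}r+\delta A^{3/2}r^2)=-|Y|^2+\OO(r^2).
\]
So $-LF_2\gtrsim A^{1/2}r^2$ and $\Gamma(F_2)\lesssim r^2$ on this set.

Thus, for $j=1,2$, we have $LF_j+\Gamma(F_j)\le0$ and $\Gamma(F_j)\le|x|^2$ on $\cD\cap\{F_j\ge0\}$. Let $\chi(s):=e^s-1-s$ for $s\ge0$, and $\chi(s):=0$ for $s<0$. Since $\chi''=\chi'+1$ on $(0,\infty)$,
\[
 L\chi(F_j)=\chi'(F_j)LF_j+\chi''(F_j)\Gamma(F_j)\le|x|^2\qquad\text{on }\cD .
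\]
From $LH\le\gamma(T_L+T_R)$ we get $\E|X_t|^2\le C(A^2+t)$. Let $\tau$ be the hitting time of $\partial\cD$. It\^o's formula applies to $\chi(F_j)$, because $\chi'$ is locally Lipschitz. With localisation and Fatou's lemma it gives
\[
 \chi(2A^{1/2})\,\mathbb P(\tau\le t_*)\le\sum_{j=1}^2\E\,\chi\big(F_j(X_{\tau\wedge t_*})\big)\le Ct_*(A^2+t_*)\le Ce^{A^{1/2}} .
\]
Hence $\mathbb P(\tau\le t_*)\le\frac14$.

\step{Step 2 (start at $0$):}
As long as $|X_t|<A/2$, we have $X_t\notin\cD$, and $X_t$ coincides with the solution $X^0_t$ for the chain $H_0$. This is a centred Gaussian process. Its covariance increases with $t$ and with both temperatures. It is therefore bounded by that of the Gibbs measure at temperature $T_L$, and hence by $C\Id$. With $B=(B^L,B^R)$, Gronwall's lemma gives
\[
 \sup_{0\le s\le1}|X^0_{n+s}|\le C|X^0_n|+C\sup_{0\le s\le1}|B_{n+s}-B_n| .
\]
A union bound over the integers $n\le t_*$ yields
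\[
 \mathbb P\Big(\sup_{t\le t_*}|X^0_t|\ge A/2\Big)\le CNt_*e^{-cA^2/N}\le\tfrac14 .\qedhere
\]
\end{proof}

For a non-reversible process, a long transient does not by itself imply a small asymptotic rate. In our case it does, because $P$ is a contraction up to an operator whose rank is much smaller than $t_*$.

\begin{Lemma}\label{lem:det}
Assume $(C_K)$, and let $\kappa$ be as in Lemma \ref{lem:lyap}. Suppose that $P^n(x,E)-P^n(y,E)\ge\frac12$ for some $n\ge1$, some $x,y\in\R^{2N}$ and some Borel set $E$. Then
\[
 n\min\{\rho,\kappa\}^2\le N^{CN^2}\log(2+|x|+|y|),\qquad C=C(K,\gamma,T_L,T_R).
\]
\end{Lemma}

We prove this lemma in the appendix.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i): Let $\sM_1$ be the drift matrix of the chain $H_0$. Up to an error $\OO(\delta)$, it is the direct sum of $\sM$ and the matrix of an undamped oscillator with frequency $\Omega$. By Lemma \ref{lem:linear} (i), the resolvent of this direct sum is $\OO(\delta^{-1/2})$ on the circle $|z-i\Omega|=\delta^{1/2}$. Hence $\sM_1$ has an eigenvalue inside this circle. So there is a real $x$ for which $e^{t\sqrt\delta}|e^{t\sM_1}x|$ is unbounded.

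The measures $P_t(x,\cdot)$ and $P_t(0,\cdot)$ are Gaussians with the same covariance, which is at most $C\Id$. Their total variation distance is therefore at least $c\min\{1,|e^{t\sM_1}x|\}$. Thus $\rho\le\sqrt\delta=\eta^{N/6}$.

(ii): By Lemma \ref{lem:bistable}, we may apply Lemma \ref{lem:det} with $x=x_0$, $y=0$, $E=\cD$ and $n=\lfloor t_*/t_0\rfloor$. Since $A=\eta^{-N/48}$, it gives $\min\{\rho,\kappa\}\le\exp(-\frac18A^{1/2})$ for large $N$. This is smaller than $\kappa$, so the minimum is $\rho$.
\end{proof}

Together with Theorems \ref{thm:general} and \ref{thm:equal}, this proves \eqref{main}. It also has a consequence for the steady state itself.

\begin{Corollary}
Let $T_L>T_R$. For large $N$, the steady state of the chain \eqref{slowchain} has Poincar\'e constant $C_\mu\ge\exp(e^{cN})$. The same lower bound holds for its logarithmic Sobolev constant.
\end{Corollary}

\begin{proof}
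Combine Theorem \ref{thm:sharp} (ii) with Proposition \ref{prop:poincare}, and decrease $c$. A logarithmic Sobolev inequality implies a Poincar\'e inequality by linearisation.
\end{proof}

\noindent\textbf{Remark:} Both the temperature difference and the anharmonicity are needed. At equal temperatures, the Hamiltonian \eqref{slowchain} has $\rho\ge N^{-O(N)}$ and $C_\mu\le K_0T_L$. Without $\Phi$, the gap is at least $e^{-O(N)}$ at all temperatures \cite{BM}. The corollary also shows that the smallness condition in the dimension-free inequality of \cite{Lu} cannot be replaced by uniform convexity.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:det}]
\step{Step 1 (finite rank approximation):}
Let $w:=\sqrt{1+H}$. We work in the Banach space of complex Borel functions with norm $\|f\|:=\sup|f|/w$. Lemma \ref{lem:lyap} gives $P(w^2)\le(1-\kappa)w^2+C$. Hence $\|P\|\le C$, and $Pw\le(1-\kappa/4)w$ outside a ball of radius $C\kappa^{-1/2}$.

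We partition this ball into $J\le N^{CN^2}$ Borel sets $E_j$ of diameter at most $c\Lambda^{-1/2}$, and we choose $x_j\in E_j$. If $c$ is small, \eqref{harnack} gives $|Pf-Pf(x_j)|\le\frac12w\|f\|$ on $E_j$. Therefore
\[
 Rf:=\sum_{j=1}^JPf(x_j)1_{E_j}\qquad\text{satisfies}\qquad\|P-R\|\le1-\kappa/4,\quad\|R\|\le C .
\]
So $S(z):=(1-z(P-R))^{-1}$ is holomorphic near the disc $|z|\le1+\kappa/8$, and $\|S(z)\|\le8/\kappa$ on this disc.

\step{Step 2 (determinants):}
Let $\varpi f:=f(x)-f(y)$ and $a:=\min\{\rho t_0,\kappa/8\}>0$. By the definition of $\rho$, the series
\[
 F(z):=1+\sum_{j\ge0}z^j\,\varpi P^j1_E
\]
is holomorphic for $|z|<e^{\rho t_0}$, and hence near the disc $|z|\le1+a$. The functions
\[
 \Delta_0(z):=\det\big(1-zS(z)R\big),\qquad\Delta_1(z):=\det\big(1-zS(z)R+(S(z)1_E)\otimes\varpi\big)
\]
are also holomorphic there, and $\Delta_0(0)=1$. For small $z$ we have $(1-zP)^{-1}=(1-zSR)^{-1}S$. The formula for the determinant of a rank one perturbation then gives $\Delta_1=\Delta_0F$. This identity extends to the whole disc.

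An operator $T$ of rank at most $J+1$ satisfies $|\det(1+T)|\le(1+\|T\|)^{J+1}$. Hence, on the disc,
\[
 \log^+|\Delta_0|,\ \log^+|\Delta_1|\ \le\ \mathcal M:=N^{CN^2}\log(2+|x|+|y|).
\]

\step{Step 3 (Taylor coefficients):}
By Jensen's formula, the mean of $\log^-|\Delta_0|$ over the circle $|z|=1+a$ is at most that of $\log^+|\Delta_0|$. So the mean of $\log^+|F|$ over this circle is at most $2\mathcal M$. As $\log^+|F|$ is subharmonic, the Poisson formula gives $\log^+|F|\le10\mathcal M/a$ on $|z|=1+a/2$. Cauchy's estimate for the $n$-th coefficient of $F$ now reads
\[
 \tfrac12\le e^{10\mathcal M/a}(1+a/2)^{-n}.
\]
Thus $na^2\le C\mathcal M$, which is the claim.
\end{proof}

\end{document}
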